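\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title[Exact constants for Littlewood-Paley operators]{Exact asymptotic constants for a class of Littlewood-Paley operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Littlewood-Paley operator of the set $E_2=\{\pm(2^k-2^l):k>l\}$ is known to have norm of order $(p-1)^{-2}$ on $L^p(\R)$ as $p\to1^+$. We prove that
$$\lim_{p\to1^+}(p-1)^2\|S_{\mathcal I_{E_2}}\|_{L^p(\R)\to L^p(\R)}=\frac{\sqrt2}{\pi}\,\kappa_2,$$
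where $\kappa_2$ is the subgaussian constant of the dyadic trigonometric system. This is a case of a formula for $N$-fold sums of lacunary sequences, which also gives the exact constant in Bourgain's estimate for the dyadic square function. For a general second order lacunary set the limit need not exist.
\end{abstract}

\maketitle

\section{Introduction}

Let $E\subset\R$ have closure of measure zero, and let $\mathcal I_E$ be the collection of its \emph{gaps}, that is, of the components of $\R\setminus\overline E$. Writing $P_I$ for the Fourier projection onto $I$, we consider
$$S_{\mathcal I_E}(f):=\Big(\sum_{I\in\mathcal I_E}|P_I(f)|^2\Big)^{1/2}.$$
For $E_1=\{\pm2^k\}_{k\in\Z}$ this is the classical square function. Sj\"ogren and Sj\"olin \cite{SS} proved its boundedness on $L^p(\R)$, $1<p<\infty$, for all lacunary sets of finite order.

The study of the norm near $p=1$ began with Bourgain \cite{Bourgain}, who found the order $(p-1)^{-3/2}$ for $E_1$. Other proofs are due to Bakas \cite{Bakas19}, who used the work of Tao and Wright \cite{TW}, and to Lerner \cite{Lerner}. For $E_2=\{\pm(2^k-2^l):k>l\}$, Bakas \cite{Bakas} proved that
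\begin{equation}\label{old}
c\le(p-1)^2\|S_{\mathcal I_{E_2}}\|_{p\to p}\le C\qquad(1<p\le2),
\end{equation}
and indicated how to obtain the order $(p-1)^{-1-N/2}$ for sums of $N$ powers of $2$. Since then, Bakas, Ciccone, Parissis and Vitturi \cite{BCPV} have identified the optimal Orlicz endpoint space in every order. With Di Plinio and Fraccaroli \cite{BCDFPV}, they proved sparse bounds for all sets that satisfy Zygmund's inequality at every scale. The optimal $A_p$ exponents for $E_1$ were determined by Liu and Wang \cite{LW}. All these estimates involve unspecified multiplicative constants. As far as we know, it was not known even for $E_1$ whether the normalised norm converges as $p\to1^+$.

We show that it converges, in every order, and we compute the limit. Let $\Lambda=(\lambda_k)_{k\in\Z}$ be positive numbers with $\lambda_{k+1}\ge\rho\lambda_k$ for some $\rho>1$, and write $e_\xi(x)=e^{2\pi i\xi x}$. Put
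$$\phi(s):=\sup\ \log\frac1{|Q|}\int_Q\exp\Big(\re\sum_{\lambda_k|Q|\ge1}c_ke_{\lambda_k}\Big),$$
where the supremum is over all bounded intervals $Q$ and all finite sums with $\sum|c_k|^2\le s$. We shall see that the \emph{subgaussian constant}
\begin{equation}\label{kappa}
\kappa=\kappa(\Lambda):=\lim_{s\to\infty}\frac{4\phi(s)}s
\end{equation}
exists and lies in $[1,\infty)$.

For $\eps\in\{-1,1\}^n$ and a tuple $\bk=(k_1,\dots,k_n)$, always with $k_1>\dots>k_n$, let $\xi(\eps,\bk):=\sum_i\eps_i\lambda_{k_i}$. Call $\eps$ \emph{admissible} if there is $c_0\in(0,1]$ such that $|\xi(\eps',\bk)|\ge c_0\lambda_{k_1}$ for every subsequence $\eps'$ of $\eps$ and every tuple $\bk$ of the same length as $\eps'$. This is automatic if $n\le2$, if $\rho\ge2$, or if all the signs agree.

\begin{theorem}\label{main}
Let $N\ge1$, let $\Omega=-\Omega$ be a non-empty set of admissible vectors in $\{-1,1\}^N$, and let
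$$E:=\{\eps_1\lambda_{k_1}+\dots+\eps_N\lambda_{k_N}:\ \eps\in\Omega,\ k_1>\dots>k_N\}.$$
Then
$$\lim_{p\to1^+}(p-1)^{1+N/2}\|S_{\mathcal I_E}\|_{p\to p}=\frac{\sqrt{2\,\#\Omega}}{\pi}\,\frac{\Gamma(1+N/2)}{\sqrt{N!}}\,\kappa(\Lambda)^{N/2}.$$
\end{theorem}

In particular, if $\kappa_2$ is the constant of the sequence $(2^k)$, Bourgain's estimate and \eqref{old} become
$$\|S_{\mathcal I_{E_1}}\|_{p\to p}=\frac{\sqrt{\kappa_2/\pi}+o(1)}{(p-1)^{3/2}},\qquad
\|S_{\mathcal I_{E_2}}\|_{p\to p}=\frac{\sqrt2\,\kappa_2/\pi+o(1)}{(p-1)^2}.$$
We prove in Section \ref{remarks} that
$$\kappa_2=\sup_{t>0}\frac4{t^2}\lim_{n\to\infty}\frac1n\log\int_0^1\exp\Big(t\sum_{k=0}^{n-1}\cos(2\pi2^kx)\Big)dx,$$
and we place this number between $3/2$ and an elementary quantity close to $1.535$. We also prove that $\kappa(\Lambda)=1$ whenever $\rho\ge4$. For all such sequences the two limits above are therefore $1/\sqrt\pi$ and $\sqrt2/\pi$.

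The upper estimate in Theorem \ref{main} rests on a sharp form of the inequalities of Zygmund and Bonami \cite{Bonami}. A finite sum $X=\sum_\bk c_\bk e_{\xi(\eps,\bk)}$ is called a \emph{chaos of order $n$ on $Q$} if $\eps\in\{-1,1\}^n$ is a fixed admissible vector and $\lambda_{k_n}|Q|\ge1$ in every term.

\begin{theorem}\label{chaos}
For every $A>\kappa^{N/2}/\sqrt{N!}$ there is a constant $C_A$ such that
$$\frac1{|Q|}\int_Q\exp\big((|X|/A)^{2/N}\big)\le C_A$$
for every interval $Q$ and every chaos $X$ of order $N$ on $Q$ with $\sum|c_\bk|^2\le1$.
\end{theorem}

The threshold for $A$ is best possible, since a smaller one would give an upper estimate contradicting Theorem \ref{main}.

To pass from Theorem \ref{chaos} to Theorem \ref{main} we use a multi-frequency Calder\'on-Zygmund decomposition. That idea is due to Nazarov, Oberlin and Thiele \cite{NOT}, and it has been combined with Zygmund's inequality in, for instance, \cite{DL,BCDFPV}. To keep the constants exact, we put into the good part only the frequencies near a set of order $N-1$. We identify the rest with a vector-valued Hilbert transform, up to an error that is measured in a truncated $L^r$ norm. As $r\to1^+$ the error stays bounded, whereas the main term grows at the rate given by Pichorides' theorem \cite{Pichorides}. The comparison is two-sided, so it also gives the lower estimate. The test functions there are indicators of large deviation sets of lacunary sums.

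Theorem \ref{chaos} is proved in Section \ref{sec2} and Theorem \ref{main} in Section \ref{sec3}. In Section \ref{remarks} we evaluate $\kappa$ and show that Theorem \ref{main} does not extend to all second order lacunary sets.

\subsection*{Notation}
Constants denoted by $C$ or implied by $\lesssim$ may depend on $\Lambda$ and $N$, and further dependence is shown by subscripts. We write $|c|$ for the norm of $c\in\ell^2$, $\langle g\rangle_Q$ for the average of $g$ over $Q$, and $x_Q$ for the centre of $Q$. The \emph{spectrum} of $g$ is the support of $\widehat g(\xi)=\int g\,\overline{e_\xi}$. The Hardy-Littlewood maximal operator is $M$, and $H$ is the Hilbert transform, with kernel $1/(\pi x)$.

Fix a Schwartz function $\psi\ge0$ with integral $1$ and spectrum in $[-1/4,1/4]$ which is positive on $[-1/2,1/2]$. Set $\psi_Q(x):=|Q|^{-1}\psi((x-x_Q)/|Q|)$.

\section{Proof of Theorem \ref{chaos}}\label{sec2}

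We start from a rough bound, proved in Section \ref{secdec}. A chaos $X$ of order $n$ on $Q$ with coefficients $c$ satisfies
\begin{equation}\label{rough}
\langle|X|^s\rangle_Q^{1/s}\lesssim s^{n/2}|c|\qquad(s\ge2).
\end{equation}
By Minkowski's inequality this remains true for coefficients with values in $\ell^2$. Summing the exponential series, we find constants $a_n$ such that, for such coefficients,
\begin{equation}\label{roughexp}
\Big\langle\exp\Big[\Big(\frac{|X|}{a_n|c|}\Big)^{2/n}\Big]\Big\rangle_Q\le C.
\end{equation}
In particular $\phi$ is finite.

\emph{Existence of $\kappa$.} Fix $s_0>1$ and put $L=s_0^{1/3}$. Take a sum as in the definition of $\phi(s)$. The terms with $|c_k|>L$ contribute at most $s/L$ pointwise. The others split into at most $1+s/(s_0-L^2)$ consecutive blocks, each with $\sum|c_k|^2\le s_0$.

Let $X'$ be the lowest block, $X''$ the sum of the remaining blocks, and $\mu$ the lowest frequency of $X''$. Partition $Q$ into intervals $J$ with $1\le\mu|J|<2$. By lacunarity $X'$ oscillates by at most $CL$ on each $J$, so
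$$\langle e^{\re(X'+X'')}\rangle_Q\le e^{CL}\langle e^{\re X'}\rangle_Q\max_J\langle e^{\re X''}\rangle_J.$$
Iterating, we obtain
$$\limsup_{s\to\infty}\frac{\phi(s)}s\le\frac1L+\frac{\phi(s_0)+CL}{s_0-L^2}.$$
Taking the lower limit as $s_0\to\infty$ shows that \eqref{kappa} exists and is finite.

Next take $Q=[0,1]$ and $n$ equal coefficients, and let the frequencies tend to infinity one at a time. This gives $\phi(s)\ge n\log\int_0^1\exp(\sqrt{s/n}\cos2\pi x)\,dx$. The right side tends to $s/4$ as $n\to\infty$, so $\kappa\ge1$.

\emph{The case $N=1$.} Let $a>\sqrt\kappa$, and let $\gamma$ be a standard complex Gaussian variable, so that $|\gamma|^2$ is exponential with mean $1$. For scalar coefficients with $|c|=1$,
$$\langle e^{|X|^2/a^2}\rangle_Q=\E\,\langle e^{2\re(\gamma X)/a}\rangle_Q\le\int_0^\infty e^{\phi(4t/a^2)-t}\,dt<\infty.$$
Jensen's inequality extends this to coefficients in $\ell^2$. Thus, given $\eta\in(0,1)$, we may take $a_1=\sqrt{\kappa+\eta}$ in \eqref{roughexp} if we replace $C$ by $C_\eta$. The constants $a_n$ with $n\ge2$ do not depend on $\eta$.

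\emph{The general case.} Give the index $k$ the weight $\sum_{\bk\ni k}|c_\bk|^2$. The total weight is at most $N$. By a greedy choice, the indices that occur in $X$ split into consecutive blocks $B_1<\dots<B_R$, with $R\le2N/\eta+1$, each of which is a singleton or has weight at most $\eta$.

Let $\mu_j=\lambda_{\min B_j}$. Repeated bisection gives nested partitions $\mathcal P_j$ of $Q$ into intervals of length in $[1/\mu_j,2/\mu_j)$. Choose $x_0$ uniformly in $Q$. Given $x_0,\dots,x_{j-1}$, choose $x_j$ uniformly in the interval of $\mathcal P_j$ that contains $x_{j-1}$. Then $x:=x_R$ is uniform in $Q$, and $|x_j-x|\le2/\mu_{j+1}$ for $1\le j<R$. Put $y_k=x_j$ for $k\in B_j$, and
$$\widetilde X:=\sum_\bk c_\bk\prod_{i=1}^Ne_{\eps_i\lambda_{k_i}}(y_{k_i}).$$

By lacunarity $|e_{\lambda_k}(y_k)-e_{\lambda_k}(x)|\le d_k$, where the $d_k$ are deterministic and $\sum d_k\lesssim R$. Write each factor in $\widetilde X$ as its value at $x$ plus an error, and expand. Once the indices carrying an error are fixed, the sum over the other indices is a constant or a chaos of order at most $N-1$ evaluated at $x$. Its coefficients have norm at most $1$. Hence \eqref{rough} gives
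\begin{equation}\label{freeze}
\big(\E|\widetilde X-X(x)|^s\big)^{1/s}\le C_\eta s^{(N-1)/2}\qquad(s\ge2).
\end{equation}

For $\bn=(n_1,\dots,n_R)$ with sum $N$, let $c^\bn$ be the restriction of $c$ to the tuples having $n_j$ entries in $B_j$ for each $j$. Let $Y_j^\bn$ be obtained from $c^\bn$ by summing over the entries in $B_1,\dots,B_j$ against their exponential factors. It is a vector indexed by the remaining entries. Thus $Y_0^\bn=c^\bn$ and $\widetilde X=\sum_\bn Y_R^\bn$.

Conditionally on $x_0,\dots,x_{j-1}$, the vector $Y_j^\bn$ is a chaos of order $n_j$ on an interval of $\mathcal P_j$, evaluated at $x_j$, whose coefficients have norm $|Y_{j-1}^\bn|$. Put
$$T_j:=\max_{\bn:\,n_j\ge1}\Big(\frac{|Y_j^\bn|}{a_{n_j}|Y_{j-1}^\bn|}\Big)^{2/n_j},\qquad T:=\sum_jT_j,$$
with $0/0=0$. By \eqref{roughexp}, $\E(e^{T_j}\mid x_0,\dots,x_{j-1})\le C_\eta$, and so $\E e^T\le C_\eta$. Moreover,
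$$|Y_R^\bn|\le|c^\bn|\prod_{j:\,n_j\ge1}a_{n_j}T_j^{n_j/2}.$$

By the Cauchy-Schwarz inequality, the terms with $\bn\in\{0,1\}^R$ contribute to $|\widetilde X|$ at most
$$a_1^N\Big(\sum_{j_1<\dots<j_N}T_{j_1}\cdots T_{j_N}\Big)^{1/2}\le\frac{a_1^N}{\sqrt{N!}}\,T^{N/2}.$$
For each $j$, the choice of the blocks gives $\sum_{\bn:\,n_j\ge2}|c^\bn|^2\le\eta$. The terms with $n_j\ge2$ therefore contribute at most $C\sqrt\eta\,T_jT^{(N-2)/2}$. Summing in $j$, we get
$$|\widetilde X|\le A'T^{N/2},\qquad A':=\frac{(\kappa+\eta)^{N/2}}{\sqrt{N!}}+C\sqrt\eta.$$

Fix $\eta$ so that $A'<A$. Since $T^m\le(m/e)^me^T$, inequality \eqref{freeze} with $s=2m/N$ shows that
$$\langle|X|^{2m/N}\rangle_Q\le(A'+o(1))^{2m/N}(m/e)^m\le(A'+o(1))^{2m/N}m!$$
as $m\to\infty$, uniformly in $X$ and $Q$. Summing the exponential series proves Theorem \ref{chaos}.

\subsection{A decoupling lemma}\label{secdec}
Inequalities of the following type are known consequences of the Chang-Wilson-Wolff inequality; see \cite{ST,BCPV}. We include a proof of the version we need.

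\begin{lemma}\label{dec}
Let $\eps\in\{-1,1\}^n$ be admissible, $\delta>0$ and $s\ge2$. Let $u_\bk$ be finitely many Schwartz functions, indexed by tuples with $\lambda_{k_n}\ge\delta$, whose spectra lie in one interval of length $c_0\delta$. Then
$$\Big\|\sum_\bk e_{\xi(\eps,\bk)}u_\bk\Big\|_s\lesssim s^{n/2}\Big(\sum_\bk\|u_\bk\|_s^2\Big)^{1/2}.$$
If every tuple satisfies $k_i-k_{i+1}\le D$ for some $i$, then $s^{n/2}$ can be replaced by $\sqrt D\,s^{(n-1)/2}$.
\end{lemma}

\begin{proof}
Let $\E_m$ denote averaging over the dyadic intervals of length $2^{-m}$. Suppose that $u$ has spectrum in $\{\lambda/C\le|\xi|\le C\lambda\}$. Bernstein's inequality gives $\|u-\E_mu\|_s\lesssim2^{-m}\lambda\|u\|_s$. Also $u=U'$ with $\|U\|_s\lesssim\lambda^{-1}\|u\|_s$, and
$$|U(x)|\le\int_x^{x+1/\lambda}(\lambda|U|+|u|).$$
For $2^m\le\lambda$ it follows that $(\sum_j|U(j2^{-m})|^s)^{1/s}\lesssim\lambda^{1/s-1}\|u\|_s$, whence $\|\E_mu\|_s\lesssim(2^m/\lambda)^{1/2}\|u\|_s$. Thus
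$$\|(\E_{m+1}-\E_m)u\|_s\lesssim\min(2^m/\lambda,\lambda/2^m)^{1/2}\|u\|_s.$$
Martingale differences satisfy $\|\sum d_m\|_s^2\lesssim s\sum\|d_m\|_s^2$; see \cite{Rio}. By Schur's test,
\begin{equation}\label{onestep}
\Big\|\sum_ku_k\Big\|_s\lesssim\sqrt s\,\Big(\sum_k\|u_k\|_s^2\Big)^{1/2}
\end{equation}
whenever $u_k$ has spectrum in $\{\lambda_k/C\le|\xi|\le C\lambda_k\}$.

In the lemma we may modulate so that the common interval is centred at $0$. By admissibility, \eqref{onestep} then applies to the sums over $k_1,\dots,k_n$ in turn. For the last assertion, split the tuples according to $i$, and use the Cauchy-Schwarz inequality instead of \eqref{onestep} for the sum over $k_{i+1}$.
\end{proof}

By translating and dilating one Schwartz function we obtain functions $w_Q$ such that $|w_Q|\ge1$ on $Q$, $\|w_Q\|_s\lesssim|Q|^{1/s}$, and the spectrum of $w_Q$ lies in an interval of length $c_0/(2|Q|)$. Taking $\delta=1/|Q|$ and $u_\bk=c_\bk w_Q$ gives \eqref{rough}.

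\section{Proof of Theorem \ref{main}}\label{sec3}

\subsection{The structure of $E$}
Write $S=S_{\mathcal I_E}$. By admissibility, $\overline E$ consists of the initial sums $\sum_{i\le n}\eps_i\lambda_{k_i}$ with $\eps\in\Omega$ and $0\le n\le N$.

We first check that $S$ is bounded on $L^r$ for $1<r<\infty$ (compare \cite{SS}). Fix $w\in A_2$. For a closed null set $F$, let $K(F)$ be the best constant in the two-sided comparison of $\|S_{\mathcal I_F}f\|_{L^2(w)}$ with $\|f\|_{L^2(w)}$. Then $K$ is translation invariant, $K(F\cup F')\le K(F)K(F')$, and $K(F)\le K(F')^2$ if $F\subset F'$. Kurtz \cite{Kurtz} proved that $K(\overline{E_1})<\infty$. Let $F_n$ be the closure of the set of sums of the last $n$ terms of the $\xi(\eps,\bk)$. The part of $F_n$ in an interval $\pm[2^j,2^{j+1}]$ is covered by boundedly many translates of $F_{n-1}$. Decomposing first into these intervals, we get $K(F_n)<\infty$ by induction. Rubio de Francia's extrapolation theorem gives the claim.

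Put $c_1=(1-1/\rho)/2$ and $C_1=N/c_1$, and fix an integer $D$ with $N\rho^{-D}\le c_1/2$. Call $\bk$ \emph{regular} if $k_i-k_{i+1}>D$ for all $i$. If $(\eps,\bk)\ne(\eps',\bk')$ and both tuples are regular, then looking at the first term in which the sums differ gives
\begin{equation}\label{sep}
|\xi(\eps,\bk)-\xi(\eps',\bk')|\ge c_1\max(\lambda_{k_N},\lambda_{k'_N}).
\end{equation}
For $\delta>0$ we define three sets.
\begin{itemize}
\item $\cR_\delta$ consists of the $\xi(\eps,\bk)$ with $\eps\in\Omega$, $\bk$ regular and $\lambda_{k_N}\ge\delta$. It is $c_1\delta$-separated.
\item $\Theta_\delta$ consists of $0$ and of the initial sums of length $n$ with $\lambda_{k_n}\ge\delta$ for which either $n<N$, or $n=N$ and $\bk$ is not regular.
\item $V_\delta$ is the closed $C_1\delta$-neighbourhood of $\Theta_\delta$.
\end{itemize}
Then
\begin{equation}\label{geom}
\overline E\subset\cR_\delta\cup V_\delta,\qquad\overline I\subset V_\delta\ \text{ for every gap $I$ with }|I|\le\delta.
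\end{equation}
Indeed, dropping the terms of modulus less than $\delta$ moves a point of $\overline E\setminus\cR_\delta$ into $\Theta_\delta$, by a distance at most $N\delta$. If both endpoints of a gap of length at most $\delta$ lie in $\cR_\delta$, then by \eqref{sep} their last terms have modulus at most $\delta/c_1$. Dropping these terms, we see that both endpoints lie in $V_\delta$. For $N\ge2$ the whole gap is then within $(1/c_1+1)\delta\le C_1\delta$ of $\Theta_\delta$, and for $N=1$ the set $V_\delta$ is an interval. This proves \eqref{geom}. It follows that every point of $\overline E\setminus V_\delta$ is isolated in $\overline E$, and so is an endpoint of exactly two gaps.

For a bounded function $f$ and $\alpha,\nu>0$, put $f_Q=f\chi_Q$ and
$$\ell_\nu(Q):=\Big\langle\frac{|f|}\alpha\Big(\log^+\frac{|f|}\alpha\Big)^\nu\Big\rangle_Q.$$

\begin{lemma}\label{zyg}
Let $|g|\le|f_Q|$.

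\textup{(i)} If $A>\kappa^{N/2}/\sqrt{N!}$, then
$$\|\widehat g\|_{\ell^2(\cR_{1/|Q|})}\le\alpha|Q|\big(C_A+\sqrt{\#\Omega}\,A\,\ell_{N/2}(Q)\big).$$

\textup{(ii)} If $\delta\ge1/|Q|$ and $\Sigma$ is a $c_1\delta$-separated subset of the closed $2C_1\delta$-neighbourhood of $\Theta_\delta$, then
$$\|\widehat g\|_{\ell^2(\Sigma)}\lesssim\alpha|Q|\big(1+\ell_{N/2-1/4}(Q)\big).$$
\end{lemma}

\begin{proof}
Distinguishing whether or not $|X|\le A(\log^+(|f|/\alpha))^\nu$, we see that
\begin{equation}\label{young}
|fX|\le A|f|\big(\log^+(|f|/\alpha)\big)^\nu+\alpha|X|\exp\big((|X|/A)^{1/\nu}\big).
\end{equation}
Part (i) follows by duality, on applying Theorem \ref{chaos} with a slightly smaller $A$ to each $\eps\in\Omega$.

For (ii), assign to each $\zeta\in\Sigma$ a nearest point $\theta(\zeta)\in\Theta_\delta$, with a fixed representation as an initial sum. Split $\Sigma$ into boundedly many classes, in each of which the length and signs of this sum are fixed and $\zeta-\theta(\zeta)$ lies in an interval of length $c_0c_1\delta/2$. Within a class the points $\theta(\zeta)$ are distinct. Lemma \ref{dec}, applied to the functions $c_\zeta e_{\zeta-\theta(\zeta)}w_Q$, shows that $X=\sum_\Sigma c_\zeta e_\zeta$ satisfies
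$$\langle|X|^s\rangle_Q^{1/s}\lesssim s^{(N-1)/2}|c|\le s^{N/2-1/4}|c|.$$
Now use \eqref{young} with $\nu=N/2-1/4$ and a large constant $A$.
\end{proof}

\subsection{Reduction to the Hilbert transform}
Fix $r\in(1,2)$ and let $1<p<r$. Put
$$q:=\frac1{p-1},\qquad\sigma:=q^{N/2}.$$
We shall let $p\to1^+$ first and $r\to1^+$ afterwards. For a family $F=(F_\alpha)_{\alpha>0}$ of scalar or $\ell^2$-valued functions, define
$$\cN(F)^r:=\frac1q\int_0^\infty\alpha^{p-1}\int_\R\min\Big(\frac{|F_\alpha(x)|}{\alpha\sigma},1\Big)^rdx\,d\alpha.$$
The functional $\cN$ is subadditive. For the constant family $Sf$, integration in $\alpha$ gives
\begin{equation}\label{NS}
\cN(Sf)^r=\frac{r\,q^{p-1}}{p(r-p)}\Big(\frac{\|Sf\|_p}{q\sigma}\Big)^p=(r'+o(1))\Big(\frac{\|Sf\|_p}{q^{1+N/2}}\Big)^p.
\end{equation}

Let $f$ be a finite linear combination of indicators of dyadic intervals, with $\|f\|_p=1$. Let $\mathcal Q_\alpha$ be the finite family of maximal dyadic intervals with $\langle|f|\rangle_Q>\alpha$. They satisfy $\langle|f|\rangle_Q\le2\alpha$. Define
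$$v_Q:=\widehat{f_Q}\,\chi_{\cR_{1/|Q|}}\in\ell^2(\overline E),\qquad G_\alpha:=\sum_{Q\in\mathcal Q_\alpha}v_Q\psi_Q.$$

\begin{proposition}\label{compare}
As $p\to1^+$ with $r$ fixed, uniformly in $f$,
$$\big|\cN(Sf)-\cN(2^{-1/2}HG)\big|\le C+o(1),$$
where $C$ does not depend on $r$.
\end{proposition}

\begin{proof}
For numbers $t_Q\ge0$, which may depend on $\alpha$, write
$$\cJ[t]:=\frac1q\int_0^\infty\alpha^{p-1}\sum_{Q\in\mathcal Q_\alpha}|Q|\,t_Q\,d\alpha.$$
We have $\sum|Q|\le2\alpha^{-1}\int_{|f|>\alpha/2}|f|$, and $\ell_\nu^r\le2^{r-1}\ell_{\nu r}$ by H\"older's inequality. Fubini's theorem therefore gives
\begin{equation}\label{J}
\cJ[1]\le4,\qquad\cJ[\ell_\nu^r]\le2^{r-1}\Gamma(1+\nu r)\,q^{\nu r}.
\end{equation}
Put $z_Q=(1+\ell_{N/2}(Q))/\sigma$ and $\tilde z_Q=(1+\ell_{N/2-1/4}(Q))/\sigma$. Then
$$\tilde z_Q\le3z_Q,\qquad\cJ[z]+\cJ[z^r]\lesssim1,\qquad\cJ[\tilde z^r]\lesssim q^{-r/4}.$$
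By the Cauchy-Schwarz inequality,
\begin{equation}\label{negl}
\|F_\alpha\|_r^r\lesssim_r(\alpha\sigma)^r\sum_{Q\in\mathcal Q_\alpha}|Q|(z_Q\tilde z_Q)^{r/2}\ \text{ for all }\alpha\quad\Longrightarrow\quad\cN(F)=o(1).
\end{equation}
We also have, for disjoint intervals $Q$ and $t_Q\ge0$,
\begin{equation}\label{psi}
\|\psi\|_r^r\sum|Q|t_Q^r\le\Big\|\sum t_Q|Q|\psi_Q\Big\|_r^r\le C^{r-1}\sum|Q|t_Q^r.
\end{equation}
The first inequality holds because the terms are non-negative. The second is an equality for $r=1$. For $r=2$ it follows by duality from $\int\psi_Q|u|\lesssim\inf_QMu$, and the Riesz-Thorin theorem gives the remaining cases.

\emph{Step 1: the good part.} The function $f^0=f-\sum f_Q$ is supported where $|f|\le\alpha$. Since $S$ is bounded on $L^r$,
$$\cN(Sf^0)^r\lesssim_r\frac1{q\sigma^r(r-p)}=o(1).$$

For $Q\in\mathcal Q_\alpha$ put $\delta=1/|Q|$. Choose a smooth function $0\le m_Q\le1$ that equals $1$ on $V_\delta$, is supported in the $2C_1\delta$-neighbourhood of $\Theta_\delta$, and satisfies $|m_Q'|\lesssim|Q|$. Define
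$$\widehat{g_Q}=m_Q\widehat{f_Q},\qquad h_Q=f_Q-g_Q,\qquad h=\sum_Qh_Q.$$
Apply Lemma \ref{zyg}(ii) to $f_Q$ and to $(x-x_Q)f_Q/|Q|$ on the sets $(t+\delta\Z)\cap\operatorname{supp}m_Q$, and integrate over $0\le t<\delta$. Plancherel's theorem gives
\begin{equation}\label{gQ}
\big\|(1+|x-x_Q|/|Q|)\,g_Q\big\|_2\lesssim\alpha\sigma\tilde z_Q|Q|^{1/2}.
\end{equation}
Hence $|\int g_Qu|\lesssim\alpha\sigma\tilde z_Q|Q|\inf_Q(M|u|^2)^{1/2}$. As $r'>2$, duality yields
$$\Big\|\sum g_Q\Big\|_r^r\lesssim_r(\alpha\sigma)^r\sum|Q|\tilde z_Q^r.$$
By \eqref{negl}, $\cN(S(\sum g_Q))=o(1)$. Consequently $\cN(Sf-Sh)=o(1)$.

\emph{Step 2: the tails of the bad part.} By \eqref{geom}, the restriction of $\widehat{h_Q}$ to $\overline E$ is $\tilde v_Q:=(1-m_Q)v_Q$. For a gap $I=(a,b)$, the operator $P_I$ has kernel $(e_b(x)-e_a(x))/(2\pi ix)$. Therefore
\begin{equation}\label{comm}
P_Ih_Q(x)=\frac{e_b(x)\tilde v_Q(b)-e_a(x)\tilde v_Q(a)}{2\pi i(x-x_Q)}+\frac{P_I\big((\cdot-x_Q)h_Q\big)(x)}{x-x_Q}.
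\end{equation}
If $|I|\le\delta$, every term vanishes by \eqref{geom}. For the longer gaps, we claim that the last term has norm $\lesssim\alpha\sigma z_Q|Q|$ in $L^1(\R\setminus3Q;\ell^2)$.

Write $h_Q=f_Q-g_Q$. For $g_Q$ the claim follows from the Cauchy-Schwarz inequality, Plancherel's theorem and \eqref{gQ}. For $f_Q$, fix $x\notin3Q$ and put $g(y)=f_Q(y)(y-x_Q)/(x-y)$. Then
$$|g|\le\frac{|Q|}{|x-x_Q|}|f_Q|,\qquad\big|P_I\big((\cdot-x_Q)f_Q\big)(x)\big|\le|\widehat g(a)|+|\widehat g(b)|.$$
The left endpoints of the gaps longer than $\delta$ form a $\delta$-separated subset of $\cR_\delta\cup V_\delta$, and so do the right endpoints. By both parts of Lemma \ref{zyg}, the contribution of $f_Q$ to the last term of \eqref{comm} has $\ell^2$ norm $\lesssim\alpha\sigma z_Q|Q|^2|x-x_Q|^{-2}$. This proves the claim.

Outside $3Q$ we also have
$$\Big|H\psi_Q(x)-\frac1{\pi(x-x_Q)}\Big|\lesssim\frac{|Q|}{|x-x_Q|^2},$$
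and $|\tilde v_Q|\le|v_Q|\lesssim\alpha\sigma z_Q|Q|$. Define
$$U=(U_a)_{a\in\overline E}:=\sum_Q\tilde v_QH\psi_Q,\qquad W:=\frac12\Big(\sum_{(a,b)\in\mathcal I_E}|e_bU_b-e_aU_a|^2\Big)^{1/2}.$$
We have shown that the integral of $|Sh-W|$ outside $\bigcup3Q$ is $\lesssim\alpha\sigma\sum|Q|z_Q$. Since $\min(y,1)^r\le\min(y,1)$, it follows that
$$\cN(Sh-W)^r\lesssim\cJ[1]+\cJ[z]\lesssim1,$$
with a constant independent of $r$.

\emph{Step 3: the cross terms.} Each point $a$ with $U_a\not\equiv0$ is an endpoint of exactly two gaps. Thus
$$W^2=\frac12|U|^2-\frac12\re\sum_{n\in\Z}X_n,\qquad X_n:=\sum_{\substack{(a,b)\in\mathcal I_E\\2^n\le b-a<2^{n+1}}}e_{b-a}U_b\overline{U_a},$$
and so $\big|W-2^{-1/2}|U|\big|\le|\sum X_n|^{1/2}$.

By \eqref{geom}, only intervals with $1/|Q|<b-a$ contribute to $U_a$ and $U_b$. Hence $X_n$ has spectrum in $[2^{n-1},2^{n+2}]$. Also $\sum\|X_n\|_1<\infty$. For such functions, the Littlewood-Paley description of the Hardy space $H^{r/2}$ gives
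$$\Big\|\sum X_n\Big\|_{r/2}\lesssim_r\Big\|\Big(\sum|X_n|^2\Big)^{1/2}\Big\|_{r/2};$$
see \cite[Sections 1.6.3 and 5.2.4]{Triebel}.

Let a superscript $(n)$ denote restriction to the endpoints of the gaps occurring in $X_n$. Then $|X_n|\le|U^{(n)}|^2$. Since $H$ is bounded on $L^r(\ell^4(\ell^2))$,
$$\big\|W-2^{-1/2}|U|\big\|_r\lesssim_r\Big\|\sum_Q\Big(\sum_n|\tilde v_Q^{(n)}|^4\Big)^{1/4}\psi_Q\Big\|_r.$$
If $2^{n+1}\le1/|Q|$, then $\tilde v_Q^{(n)}=0$. Otherwise we apply \eqref{geom} and Lemma \ref{zyg}(ii) with $\delta=2^{n+1}$, to the left and right endpoints separately, and get $|\tilde v_Q^{(n)}|\lesssim\alpha\sigma\tilde z_Q|Q|$. As $\sum_n|\tilde v_Q^{(n)}|^2\le2|v_Q|^2$, we obtain
$$\Big(\sum_n|\tilde v_Q^{(n)}|^4\Big)^{1/4}\lesssim\alpha\sigma(z_Q\tilde z_Q)^{1/2}|Q|.$$
By \eqref{psi} and \eqref{negl}, $\cN(W-2^{-1/2}|U|)=o(1)$.

Finally, Lemma \ref{zyg}(ii) gives $|v_Q-\tilde v_Q|=|m_Qv_Q|\lesssim\alpha\sigma\tilde z_Q|Q|$, so $\cN(HG-U)=o(1)$ in the same way. The proposition follows from the subadditivity of $\cN$.
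\end{proof}

\subsection{The upper estimate}
Pichorides \cite{Pichorides} proved that $\|H\|_{r\to r}=\cot(\pi/(2r'))\le2r'/\pi$. By the Marcinkiewicz-Zygmund theorem the same bound holds for $\ell^2$-valued functions. Let $A>\kappa^{N/2}/\sqrt{N!}$. From \eqref{psi}, Lemma \ref{zyg}(i) and \eqref{J},
$$\cN(2^{-1/2}HG)\le r'C^{1/r'}\frac{\sqrt{2\,\#\Omega}}\pi A\,\Gamma(1+Nr/2)^{1/r}+o(1).$$
The functions $f$ considered above are dense in the unit sphere of $L^p$. Hence \eqref{NS} and Proposition \ref{compare} give
$$\limsup_{p\to1^+}\frac{\|S\|_{p\to p}}{q^{1+N/2}}\le\frac1{r'}\Big(C+r'C^{1/r'}\frac{\sqrt{2\,\#\Omega}}\pi A\,\Gamma(1+Nr/2)^{1/r}\Big)^r.$$
Let $r\to1^+$, noting that $(r')^{r-1}\to1$. Then let $A$ decrease to $\kappa^{N/2}/\sqrt{N!}$. This proves the upper estimate.

\subsection{The lower estimate}
Fix $\tau>0$ and an integer $R>N$, and put $u=\tau q$. The symbols $o$ and $O$ refer to $p\to1^+$ with $r,\tau,R$ fixed.

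\emph{Step 1: the test function.} Choose an interval $Q_0$ and a sum that attain $\phi(4Ru/\kappa)=Ru+o(u)$ up to an error $1$. Deleting the coefficients of modulus greater than $u^{1/4}$ changes the sum by $o(u)$ pointwise. By \eqref{kappa}, the remaining coefficients must satisfy $|c|^2=4Ru/\kappa+o(u)$. Split them into consecutive blocks $B_1>\dots>B_R$, each with $\sum|c_k|^2=4u/\kappa+o(u)$. After deleting at most $RD$ further terms, we may assume that indices in different blocks differ by more than $D$.

Let $X_j$ be the part of the sum over $B_j$, rescaled so that its coefficients have norm $1$, and let $Z=(\kappa u)^{-1/2}(X_1,\dots,X_R)$. For some $\omega^0=(1,\dots,1)+o(1)$ we then have
\begin{equation}\label{tilt1}
\big\langle e^{2u\re\langle Z,\omega^0\rangle}\big\rangle_{Q_0}\ge e^{Ru-o(u)}.
\end{equation}
On the other hand, for bounded $\omega\in\mathbb C^R$ and any interval $Q\supset Q_0$, \eqref{kappa} gives
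\begin{equation}\label{tilt2}
\big\langle e^{2u\re\langle Z,\omega\rangle}\big\rangle_Q\le e^{\phi(4u|\omega|^2/\kappa)}=e^{u|\omega|^2+o(u)}.
\end{equation}

Let $\mathbb P$ be the probability measure on $Q_0$ whose density is proportional to the integrand in \eqref{tilt1}. Using \eqref{tilt2} at $\omega^0+\omega$, we find that
$$\int e^{2u\re\langle Z-\omega^0,\omega\rangle}\,d\mathbb P\le e^{u|\omega|^2+o(u)}.$$
Thus $\mathbb P(\re\langle Z-\omega^0,\omega\rangle>|\omega|^2)\to0$ for each fixed $\omega\ne0$. Taking small real and imaginary multiples of the coordinate vectors, we see that $Z\to(1,\dots,1)$ in probability. We can therefore choose a finite union $F\subset Q_0$ of dyadic intervals with $\mathbb P(F)\ge1/2$ and
\begin{equation}\label{onF}
Z_j=1+o(1)\quad\text{uniformly on }F\qquad(1\le j\le R).
\end{equation}
By \eqref{tilt1} and \eqref{onF}, the density of $\mathbb P$ on $F$ is at most $e^{Ru+o(u)}/|Q_0|$. Hence $|F|\ge e^{-Ru-o(u)}|Q_0|$. We take
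$$f=\beta\chi_F,\qquad\beta=|F|^{-1/p}.$$

\emph{Step 2: the stopping intervals.} Let $N\le j<R$. Choose $d_j\in2^\Z$ with $1\le d_j\lambda_{\min B_j}<2$, and let $F_j\subset5Q_0$ be the union of the dyadic intervals of length $d_j$ that meet $F$. For $i>j$ the oscillation of $X_i$ on each of them is $O(1)$, so $Z_i=1+o(1)$ on $F_j$. Apply \eqref{tilt2} on $5Q_0$, with $\omega_i=1$ for $i>j$ and $\omega_i=0$ otherwise. This gives
$$|F_j|\le e^{-(R-j)u+o(u)}|Q_0|\le e^{ju+o(u)}|F|.$$

Suppose that
\begin{equation}\label{window}
\beta e^{-(j+2)u}<\alpha\le\beta e^{-(j+1)u}.
\end{equation}
Then $\mathcal Q_\alpha$ covers $F$, and $z_Q=O(1)$. Call $Q\in\mathcal Q_\alpha$ \emph{long} if $|Q|\ge d_j$, and \emph{short} otherwise. A short $Q$ has an ancestor of length $d_j$, which lies in $F_j$ and on which $f$ has average at most $\alpha$. So the integral of $f$ over all the short intervals is at most $\alpha|F_j|=o(\beta|F|)$. By \eqref{psi},
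\begin{equation}\label{short}
\Big\|\frac1{\alpha\sigma}\sum_{Q\text{ short}}v_QH\psi_Q\Big\|_r^r=O\Big(\sum_{Q\text{ short}}|Q|\Big)=o\Big(\frac{\beta|F|}\alpha\Big).
\end{equation}

\emph{Step 3: a positive component of $G_\alpha$.} Write $X^{[1]}=X$ and $X^{[-1]}=\overline X$. Consider
$$\Pi:=\Big(\#\Omega\binom jN\Big)^{-1/2}\sum_{\eps\in\Omega}\ \sum_{1\le i_1<\dots<i_N\le j}X_{i_1}^{[\eps_1]}\cdots X_{i_N}^{[\eps_N]}.$$
This function is real because $\Omega=-\Omega$. By \eqref{sep}, its coefficient vector $\gamma$ has norm $1$, and $\gamma$ is supported in $\cR_{1/|Q|}$ for every long $Q$. For such $Q$ we have $\langle v_Q,\gamma\rangle=\int_Qf\,\Pi$. By \eqref{onF},
$$t_Q:=\frac{\langle v_Q,\gamma\rangle}{\sqrt2\,\alpha\sigma|Q|}=(b_j+o(1))\frac{\langle f\rangle_Q}\alpha,\qquad b_j:=\Big(\frac{\#\Omega}2\binom jN\Big)^{1/2}(\kappa\tau)^{N/2}.$$
So $g:=\sum_{Q\text{ long}}t_Q|Q|\psi_Q$ is non-negative. Since $1<\langle f\rangle_Q/\alpha\le2$, Step 2 and \eqref{psi} give
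\begin{equation}\label{gnorm}
\|g\|_r^r\ge(\|\psi\|_r^r\,b_j^r-o(1))\frac{\beta|F|}\alpha,\qquad\|g\|_2^2\le Cb_j^2\,\frac{\beta|F|}\alpha.
\end{equation}

We now use M. Riesz's classical argument in reverse. The function $\Psi=g+iHg$ extends analytically to the upper half-plane, with positive real part and decay $O(1/|z|)$. Cauchy's theorem gives $\int\re\Psi^r=0$. Since $\cos r\theta\ge\cos\theta-\pi(r-1)/2$ for $|\theta|\le\pi/2$, we deduce that
$$\int g^r\le\int g|\Psi|^{r-1}\le\frac\pi2(r-1)\int|\Psi|^r.$$
For $r$ close to $1$ it follows that
$$\|Hg\|_r^r\ge K_r\|g\|_r^r,\qquad K_r:=\Big[\Big(\frac2{\pi(r-1)}\Big)^{1/r}-1\Big]^r.$$
Note that $K_r/r'\to2/\pi$ as $r\to1^+$. As $\min(y,1)^r\ge y^r-y^2$, we have
$$\int\min(|Hg|,1)^r\ge K_r\|g\|_r^r-\|g\|_2^2.$$
Together with \eqref{short} and \eqref{gnorm}, this shows that, uniformly in the range \eqref{window},
$$\int\min\Big(\frac{|HG_\alpha|}{\sqrt2\,\alpha\sigma},1\Big)^r\ge\big(K_r\|\psi\|_r^r\,b_j^r-Cb_j^2-o(1)\big)\frac{\beta|F|}\alpha.$$

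The integral of $q^{-1}\alpha^{p-2}\beta|F|$ over \eqref{window} equals $e^{-(j+1)\tau}-e^{-(j+2)\tau}$. Sum over $j$ and apply Proposition \ref{compare} and \eqref{NS}. Letting $p\to1^+$ and then $r\to1^+$, we obtain
$$\liminf_{p\to1^+}\frac{\|S\|_{p\to p}}{q^{1+N/2}}\ge\frac2\pi\sum_{j=N}^{R-1}b_j\big(e^{-(j+1)\tau}-e^{-(j+2)\tau}\big).$$
As $R\to\infty$ and then $\tau\to0$, the right side tends to
$$\frac{\sqrt{2\,\#\Omega}}\pi\,\frac{\kappa^{N/2}}{\sqrt{N!}}\int_0^\infty t^{N/2}e^{-t}\,dt.$$
This completes the proof of Theorem \ref{main}.

\section{Some further remarks}\label{remarks}

\subsection{The value of $\kappa$}
For an integer $b\ge2$, let $\kappa_b$ be the constant of the sequence $(b^k)$, and let
$$\mathsf P_b(t):=\lim_{n\to\infty}\frac1n\log\int_0^1\exp\Big(t\sum_{k=0}^{n-1}\cos(2\pi b^kx)\Big)dx.$$
This function was studied by Aistleitner, Gantert, Kabluchko, Prochno and Ramanan \cite{AGKPR} in connection with large deviations.

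\begin{proposition}\label{values}
\textup{(a)} If $\rho\ge4$, then $\phi(s)\le s/4+C$ with an absolute constant $C$. In particular $\kappa(\Lambda)=1$.

\textup{(b)} $\kappa_b=\sup_{t>0}4\mathsf P_b(t)/t^2$.

\textup{(c)} $\displaystyle\frac32<\kappa_2\le\sup_{y>0}\frac{4\log\cosh y-y\tanh y}{y^2(1-\frac14\tanh y)^2}$.
\end{proposition}

Numerically, the supremum in (c) is about $1.535$, so the limit for $E_2$ lies between about $0.675$ and $0.691$. We do not know a closed form for $\kappa_2$. Also, $\mathsf P_3(t)=t^2/4+t^4/192+O(t^5)$ by \cite[Theorem B]{AGKPR}. Hence $\kappa_3>1$, and (a) fails for ratio $3$.

\begin{proof}
(a) Let $T_t$ be the cubic Hermite interpolant of $y\mapsto e^{ty}$ at the nodes $-1,0,0,1$. The remainder formula gives $T_t(y)\ge e^{ty}$ on $[-1,1]$. The mean of $T_t(\cos\theta)$ equals its average over the multiples of $\pi/2$, which is $\cosh^2(t/2)\le e^{t^2/4}$.

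Thus $\exp(\re\sum c_ke_{\lambda_k})$ is bounded by $\prod_kT_{|c_k|}(\cos(2\pi\lambda_kx+\arg c_k))$. The frequencies of this product are $\sum n_k\lambda_k$ with $|n_k|\le3$. Since $3\lambda_k\le\lambda_{k+1}-\lambda_k$, they have modulus at least $1/|Q|$ unless all $n_k$ vanish. The integral of the product against $\psi_Q$ is therefore at most $e^{|c|^2/4}$, which proves (a).

(b) For finitely supported $a_k\ge0$, let $\Phi(a)$ be the logarithm of the mean of $\exp(\sum a_k\cos2\pi b^kx)$ over a period. It is invariant under shifts of $a$. Covering $Q$ by periods and expanding the exponential, we see that
$$\phi(s)\le\log2+\sup_{|a|^2\le s}\Phi(a).$$
Ginibre's inequality \cite{Ginibre} states that $\partial_j\partial_k\Phi\ge0$. Indeed, write this covariance as a double integral in $x$ and $y$, substitute $x=v+w$ and $y=v-w$, and expand the exponential. Every term is then a non-negative multiple of a square.

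It follows that $\partial_0\Phi(t\chi_{[-n,n]})$ increases with $n$ to a limit $m(t)\in[0,1]$, and that $\partial_k\Phi(a)\le m(t)$ whenever $0\le a\le t$. It also follows that $n^{-1}\frac d{dt}\Phi(t\chi_{[0,n)})\to m(t)$, so $\mathsf P_b(t)=\int_0^tm$. Consequently
$$\Phi(a)=\sum_k\int_0^{a_k}(\partial_k\Phi)(\min(a,t))\,dt\le\sum_k\mathsf P_b(a_k).$$
This gives $\kappa_b\le\sup4\mathsf P_b(t)/t^2$. The reverse inequality follows from $\phi(nt^2)\ge\Phi(t\chi_{[0,n)})$.

(c) The integral defining $\mathsf P_2(t)$ equals $\int_0^1\mathcal L^n1$, where
$$\mathcal Lh(x):=\frac12\sum_{2v=x\ (\mathrm{mod}\ 1)}e^{t\cos2\pi v}h(v).$$
Given $y>0$, put $\beta=\frac y4\tanh y$, $t=y-\beta$ and $h(x)=e^{\beta\cos2\pi x}$. Then $\mathcal Lh(x)=\cosh(y\cos\pi x)$. The concave function $s\mapsto\log\cosh(y\sqrt s)$ lies below its tangent at $s=1$, so $\mathcal Lh\le e^{-\beta}(\cosh y)h$. Thus $\mathsf P_2(t)\le\log\cosh y-\beta$. Every $t>0$ arises in this way, and the upper bound follows.

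On Fourier coefficients, $\mathcal L$ acts by the positive matrix $(I_{|2m-n|}(t))_{m,n}$ of modified Bessel functions. At $t=1.2$, their power series show that $I_0,\dots,I_5$ exceed
$$1.3937,\quad0.7146,\quad0.2025,\quad0.0393,\quad0.0058,\quad0.0006$$
respectively. Let $h$ have Fourier coefficients $1$, $0.224$, $0.0097$ at $0$, $\pm1$, $\pm2$, and no others. The corresponding coefficients of $\mathcal Lh$ exceed $1.7177$, $0.3849$, $0.0167$, so $\widehat{\mathcal Lh}\ge1.717\,\widehat h$. Since $\widehat{\mathcal L1}$ dominates a positive multiple of $\widehat h$, we get $\mathsf P_2(1.2)\ge\log1.717>0.54$. By (b), $\kappa_2>3/2$.
\end{proof}

\subsection{A second order lacunary set for which there is no limit}
By Theorem \ref{main} with $N=1$, the limit exists for $\Lambda\cup(-\Lambda)$ whatever the lacunary sequence $\Lambda$. In order two, some structure is needed.

\begin{proposition}
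There are a lacunary sequence $\Lambda$ and a set $E\subset\{\lambda_k+\lambda_l:k>l\}$ such that $(p-1)^2\|S_{\mathcal I_E}\|_{p\to p}$ has no limit as $p\to1^+$.
\end{proposition}

\begin{proof}
All constants in this proof are absolute. Fix $\rho\in(1,2)$. We define finite sets $E^j=T_j(A_j+B_j)$ inductively and put $E=\bigcup_{j\ge1}E^j$.

Choose increasing integers $h_j\ge2$ with $h_j\ge\sum_{i<j}\#E^i$. For a large integer $M_j\ge j$, let $A_j$ consist of integers $a_k\in[\rho^{2k},\rho^{2k+1}]$, $M_j\le k<2M_j$, with no non-trivial integer relation $\sum n_ka_k=0$ such that $\sum|n_k|\le2h_j$. A greedy choice is possible because each step excludes at most $2h_j(2M_j+1)^{2h_j}$ values. Let
$$B_j=\{\rho^{-l}/(4h_j):1\le l\le M_j\}.$$
Take $T_1=1$. For $j\ge2$, take $T_j$ so large that the elements of $T_jB_j$, and all non-zero sums of at most $2h_j$ elements of $\pm E^j$, exceed $4h_j\max E^{j-1}$ in modulus. Then $\bigcup T_j(A_j\cup B_j)$ is part of a lacunary sequence $\Lambda$ of ratio $\rho$.

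\emph{A lower bound when $p'=M_j\log\rho$.} We argue as in \cite{Bourgain,Bakas}. If $M_j$ is large, then $E^j\subset[0,T_j\rho^{4M_j}]$, and this interval contains at least $M_j(M_j-1)$ gaps of length at least $T_j\rho^{-2M_j}$. Let $\widehat f$ be a dilated smooth bump equal to $1$ on this interval, so that $\|f\|_p\le C(T_j\rho^{4M_j})^{1/p'}$. For each of these gaps $|P_If(x)|=|\sin(\pi|I|x)|/|\pi x|$, whence $\|P_If\|_p\ge cp'|I|^{1/p'}$. Minkowski's inequality gives $\|S_{\mathcal I_E}\|_{p\to p}\ge cM_jp'$. Thus the upper limit is at least $c/(\rho-1)$.

\emph{An upper bound when $p'=h:=h_j$.} Let $\mathcal Z$ be the least constant such that
$$\Big\langle\Big|\sum_{\xi\in\Sigma}c_\xi e_\xi\Big|^{2h}\Big\rangle_{[0,1/\delta]}^{1/(2h)}\le\mathcal Z|c|$$
for all $\delta>0$ and all finite $\delta$-separated sets $\Sigma\subset E$. The sets $\lfloor2^nE\rfloor$, $n\in\Z$, then have $\Lambda(2h)$ constants at most $C\mathcal Z$. To see this, separate the even and odd integers, and expand the exponentials of the fractional parts in power series. Under this condition, the sparse bound for rough square functions in \cite[Section 1]{BCDFPV} states that
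$$S_{\mathcal I_E}f\le C\mathcal Z\sum_{Q\in\mathcal S}\langle|f|^s\rangle_Q^{1/s}\chi_Q,\qquad s=(2h)',$$
for some sparse family $\mathcal S$. By the maximal theorem, $\|S_{\mathcal I_E}\|_{p\to p}\le Ch\mathcal Z$. We shall show that $\mathcal Z\le Ch\sqrt K$, where $K=C/(\rho-1)$.

Fix $\delta$, $\Sigma$ and $|c|=1$, and let $w=\psi_{[0,1/\delta]}$. Consider first a $\delta$-separated subset of a positive sequence of ratio $\sqrt\rho$. It has at most one point below $\delta$, and its other points split into $C/(\rho-1)$ sequences of ratio $4$. By Proposition \ref{values}(a), a sum $Y$ with these frequencies and with coefficients $d$ satisfies
\begin{equation}\label{Zrho}
\int|Y|^{2n}w\le n!\,(K|d|^2)^n\qquad(n\ge1).
\end{equation}

Let $X_i$ be the part of $\sum c_\xi e_\xi$ with frequencies in $E^i$, and let $c^i$ be its coefficients. Let $i_0$ be the least $i\ge j$ with $T_i\ge\delta$. The sum $\sum_{i<j}X_i$ is bounded by $\sqrt h$. For $j\le i<i_0$, each cluster $T_i(a+B_i)$ contains at most one point of $\Sigma$. If the $M_i$ are large, \eqref{Zrho} therefore applies to $\sum_{j\le i<i_0}X_i$.

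For $i\ge i_0$, write $X_i=\sum_{a\in A_i}e_{T_ia}Y_a$, where $Y_a$ has frequencies in $T_iB_i$. Let $n\le h$. By the choice of $A_i$ and $B_i$, a term of $\int X_i^n\overline{X_i^n}\,w$ vanishes unless the two factors use the same multiset of elements $a$. By \eqref{Zrho} and Minkowski's inequality,
$$\int|X_i|^{2n}w\le n!\int\Big(\sum_a|Y_a|^2\Big)^nw\le(n!)^2(K|c^i|^2)^n.$$
This handles $X_{i_0}$.

Finally, by the choice of the $T_i$, a term of $\int|\sum_{i>i_0}X_i|^{2h}w$ vanishes unless the frequencies from each $\pm E^i$ cancel separately. In that case $X_i$ and $\overline{X_i}$ occur equally often. Therefore
$$\int\Big|\sum_{i>i_0}X_i\Big|^{2h}w=\sum_{\sum n_i=h}\Big(\frac{h!}{\prod n_i!}\Big)^2\prod_i\int|X_i|^{2n_i}w\le(h!)^2K^h.$$
Hence $\mathcal Z\le Ch\sqrt K$, and the lower limit is at most $C(\rho-1)^{-1/2}$. For $\rho$ close to $1$ this is smaller than $c/(\rho-1)$.
\end{proof}

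\end{document}
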